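\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CD{{\mathcal D}}
\def\CF{{\mathcal F}}
\def\CM{{\mathcal M}}
\def\CN{{\mathcal N}}
\def\CS{{\mathcal S}}
\def\CX{{\mathcal X}}
\def\CMD{\CM^\Delta}
\def\tM{\tilde\CM}
\def\hC{\hat\C}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\i{{\rm i}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sv}{sv}
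\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{\Large\bf Brown Measures of Affiliated Operators\\ without a Logarithmic Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Haagerup and Schultz developed the determinant and the Brown measure for operators $T$ affiliated with a finite von Neumann algebra under the hypothesis $\tau(\log^+|T|)<\infty$. Using a limit along an ultrafilter, we define a M\"obius covariant Brown measure on the Riemann sphere for every affiliated operator. We show that a multiplicative determinant, the spectral mapping theorem and additivity over invariant projections are available under the weaker hypothesis $\liminf_{s\to\infty}\tau(\min(\log^+|T|,s))/\log s=0$. In every II$_1$--factor this hypothesis is optimal, both for the determinant and for additivity. No Borel construction can replace the ultrafilter in general. For $R$--diagonal operators it is not needed, and the Haagerup--Schultz formula holds with no integrability assumption.
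\end{abstract}

\section{Introduction}

Consider a von Neumann algebra $\CM$ with a faithful normal tracial state $\tau$. Write $\tM$ for the algebra of closed, densely defined operators affiliated with $\CM$, and put
\[
\CMD=\{T\in\tM : \tau(\log^+|T|)<\infty\}.
\]
Following an outline of Brown \cite[Appendix]{Bro}, Haagerup and Schultz \cite{HS} showed that the Fuglede--Kadison determinant $\Delta(T)=\exp\tau(\log|T|)$ is multiplicative on $\CMD$. By \cite[Theorem~2.7]{HS}, each $T\in\CMD$ has a Brown measure $\mu_T\in\Prob(\C)$, for which
\begin{equation}\label{HSpot}
\log\Delta(T-\lambda)=\int_\C\log|z-\lambda|\,\d\mu_T(z),\qquad\lambda\in\C.
\end{equation}
This measure transforms in the expected way under affine maps, powers and inversion. If $P\ne0,1$ is a $T$--invariant projection in $\CM$, then \cite[Proposition~2.24]{HS} gives
\begin{equation}\label{add}
\mu_T=\tau(P)\,\mu_{PTP}+\tau(P^\perp)\,\mu_{P^\perp TP^\perp},
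\end{equation}
where the two corners carry their normalized traces. For $R$--diagonal $T\in\CMD$, \cite[Theorem~4.17]{HS} extends a formula of Haagerup and Larsen \cite{HL}: $\mu_T$ is rotation invariant and, unless $|T|$ is a scalar,
\begin{equation}\label{Rformula}
\mu_T\Big(B\big(0,\CS_{\mu_{|T|^2}}(t-1)^{-\frac12}\big)\Big)=t,\qquad \mu_{|T|}(\{0\})<t<1.
\end{equation}

To our knowledge, later work on Brown measures of non--normal operators in $\tM$ has kept the hypothesis $T\in\CMD$; see for instance \cite{DSZ1}, \cite{BKZ} and \cite{KPZ}. Dykema, Sukochev and Zanin \cite{DSZ2} constructed determinants on other algebras from positive traces on bimodules over a II$_1$--factor. These do not extend $\Delta$ beyond $\CMD$, because a positive trace on a bimodule not contained in $L^1(\CM,\tau)$ vanishes on $\CM$. It is also clear that something must be lost on all of $\tM$: Thom and Wang \cite{TW} have solved $AB-BA=1$ there with $B$ invertible, so that $BA$ is similar to $BA+1$.

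In this paper we replace the hypothesis $T\in\CMD$ by
\begin{equation}\label{growth}
\liminf_{s\to\infty}\frac{\Psi_T(s)}{\log s}=0,\qquad\text{where}\quad \Psi_T(s)=\tau\big(\min(\log^+|T|,s)\big),
\end{equation}
and we prove that this condition is optimal. Note that $T\in\CMD$ means that $\Psi_T$ is bounded.

The paper is arranged as follows. In section~2 we attach to every $T\in\tM$ and every ultrafilter $\omega$ at infinity a probability measure $\mu_T^\omega$ on the sphere $\hC=\C\cup\{\infty\}$. It is covariant under M\"obius maps and invariant under similarity by invertible elements of $\CMD$. It is characterized by a form of \eqref{HSpot}: for an explicit truncation $L_s$ of $\log\Delta$ and normalizing constants $c_s$,
\begin{equation}\label{newpot}
\lim_{s\to\omega}\big(L_s(T-\lambda)-c_s\big)=\int_{\hC}\log\frac{|z-\lambda|}{\sqrt{1+|z|^2}}\,\d\mu_T^\omega(z)
\end{equation}
in $L^1$ of the sphere. If some resolvent of $T$ lies in $\CMD$, then $\mu_T^\omega$ is independent of $\omega$, and there is a pointwise identity as well.

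Sections~3 and~4 contain the main result. If $\CM$ is a II$_1$--factor and $\CA$ is any algebra with $\CM\subseteq\CA\subseteq\tM$, then the following are equivalent:
\begin{itemize}
\item[(a)] Every $T\in\CA$ satisfies \eqref{growth}.
\item[(b)] There is a multiplicative determinant on $\CA$, equal to $\Delta$ on the invertible elements of $\CM$, such that for no $T\in\CA$ does the determinant of $T-\lambda$ vanish for all $\lambda$.
\item[(c)] For some $\omega$, the measures $\mu_T^\omega$ satisfy \eqref{add} for all $T\in\CA$.
\end{itemize}
In (b) the non--zero values may lie in any abelian group containing the positive reals. Under (a), and for any $(\CM,\tau)$, one ultrafilter gives both the determinant and \eqref{add}, and also
\[
\mu^\omega_{ST}=\mu^\omega_{TS},\qquad \mu^\omega_{f(T)}=f_*\mu^\omega_T\quad(f\text{ rational}).
\]
The point is that the small singular values of $T-\lambda$ are controlled, on average over $\lambda$, by $\Psi_T$. Under \eqref{growth} there are therefore truncation levels $s$ at which $L_s$ is almost additive over products of such operators.

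In section~5 we show that the use of an ultrafilter is not an artefact. If $\Psi_T$ is allowed to grow at any unbounded rate, however slow, then no covariant and similarity invariant choice of a measure is a Borel function of $T$.

In section~6 we prove that for $*$--free $X,Y\in\tM$, with $Y\ne0$ $R$--diagonal, the Brown measure of $X+Y$ is independent of $\omega$ and has no mass at infinity. We deduce \eqref{Rformula} for all $R$--diagonal elements of $\tM$.

Condition (c) concerns the measures defined by \eqref{newpot}. When (a) fails, we do not know whether \eqref{add} can hold for some covariant assignment of measures on $\hC$ which does not arise in this way.

\section{The Brown measure of an arbitrary affiliated operator}

We write $\GL(\CA)$ for the group of invertible elements of an algebra $\CA$. Every injective element of $\tM$ is invertible. An operator in $\tM$ has at most countably many eigenvalues, since the traces of its eigenprojections have sum at most $1$.

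For $X\in\tM$, let $\rk X$ be the trace of the support projection of $|X|$. Let $\sv_t(X)$, $0<t<1$, be the singular value function, that is, the decreasing right continuous function with distribution $\mu_{|X|}$. We use the following standard facts (cf.~\cite{FK}). First,
\begin{gather}
|\sv_t(X)-\sv_t(Y)|\le\|X-Y\|,\label{sv1}\\
\sv_{t+t'}(X+Y)\le\sv_t(X)+\sv_{t'}(Y),\qquad \sv_{t+t'}(XY)\le\sv_t(X)\sv_{t'}(Y).\label{sv2}
\end{gather}
Secondly, the distribution functions of $\mu_{|X|}$ and $\mu_{|Y|}$ differ by at most $\rk(X-Y)$. Finally, $\tM$ is a complete topological algebra in the measure topology. If $X_n\to X$ in measure, then $\mu_{|X_n|}\to\mu_{|X|}$ weakly, and so $\sv_t(X_n)\to\sv_t(X)$ for almost all $t$.

Let $\d\rho(\lambda)=\pi^{-1}(1+|\lambda|^2)^{-2}\,\d\lambda$ be normalized area on the sphere. For $\mu\in\Prob(\hC)$ put
\[
U_\mu(\lambda)=\int_{\hC}\log\frac{|z-\lambda|}{\sqrt{1+|z|^2}}\,\d\mu(z),\qquad\lambda\in\C,
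\]
where the integrand is $0$ at $z=\infty$. This is a subharmonic function with Riesz measure $\mu|_\C$. Hence $\mu$ is determined by $U_\mu$, even if $U_\mu$ is known only almost everywhere and up to a constant. We write $m(u,r)$ for the mean of $u$ over the circle $|\lambda|=r$.

\begin{lemma}\label{pot}
{\rm(i)} The map $\mu\mapsto U_\mu$ is a homeomorphism of $\Prob(\hC)$ onto a subset of $L^1(\rho)$, and $\int U_\mu\,\d\rho=0$.

{\rm(ii)} Let $u\not\equiv-\infty$ be subharmonic in $\C$ with $u(\lambda)\le\log(1+|\lambda|)+C$. Then $u=U_\mu+c$ for a unique $\mu\in\Prob(\hC)$ and $c\in\R$, and $\mu(\C)=\lim_{r\to\infty}m(u,r)/\log r$.
\end{lemma}

\begin{proof}
(i) The integrand is $\log[z,\lambda]-\log[\infty,\lambda]$, where $[\cdot,\cdot]$ is the chordal distance. By rotation invariance it has $\rho$--integral $0$ and is a continuous $L^1(\rho)$--valued function of $z\in\hC$. Thus $\mu\mapsto U_\mu$ is a continuous injection of a compact space.

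(ii) By Jensen's formula the Riesz measure of $u$ has mass $\lim m(u,r)/\log r\le1$. Place the missing mass at $\infty$ to obtain $\mu$. Then $u=U_\mu+h$ with $h$ harmonic. Both $u$ and $U_\mu$ have increasing circle means and are at most $\log(1+|\lambda|)+O(1)$. Hence $m(|h|,r)=O(\log r)$, and $h$ is constant.
\end{proof}

For $T\in\tM$ and $\eps\ge0$ define
\begin{equation}\label{udef}
u_{T,\eps}(\lambda)=\int_0^1\frac12\log\frac{\sv_t(T-\lambda)^2+\eps^2}{\sv_t(T)^2+1}\,\d t,\qquad\lambda\in\C.
\end{equation}
For bounded $T$ and $\eps>0$ this differs by a constant from the usual regularization $\frac12\tau(\log(|T-\lambda|^2+\eps^2))$, which is subharmonic by \cite[Lemma~2.8]{HS}.

\begin{lemma}\label{ueps}
Let $T\in\tM$ and $\eps>0$. Then $u_{T,\eps}$ is subharmonic and $(2\eps)^{-1}$--Lipschitz. It is of the form $U_{\mu_{T,\eps}}+c$ with $\mu_{T,\eps}\in\Prob(\C)$, and $u_{T,\eps}(\lambda)/\log|\lambda|\to1$ as $\lambda\to\infty$. If $T_n\to T$ in measure, then $u_{T_n,\eps}\to u_{T,\eps}$ locally uniformly and $\mu_{T_n,\eps}\to\mu_{T,\eps}$.
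\end{lemma}

\begin{proof}
By \eqref{sv1}, the integrand in \eqref{udef} is $(2\eps)^{-1}$--Lipschitz in $\lambda$, and its modulus is at most $\log(1+|\lambda|)+|\log\eps|$. Dominated convergence gives the behaviour at infinity. It also gives the convergence $u_{T_n,\eps}\to u_{T,\eps}$, pointwise (hence locally uniformly) and in $L^1(\rho)$. Taking the $T_n$ bounded, we see that $u_{T,\eps}$ is subharmonic. The rest follows from Lemma~\ref{pot}.
\end{proof}

\begin{definition}
An \emph{ultrafilter at infinity} is an ultrafilter $\omega$ on $[1,\infty)$ containing every half--line $[a,\infty)$. For such $\omega$ and $T\in\tM$, the \emph{Brown measure of $T$ along $\omega$} is the weak limit
\[
\mu_T^\omega=\lim_{s\to\omega}\mu_{T,\e^{-s}}\in\Prob(\hC).
\]
We call $T$ \emph{regular} if $T-\lambda$ has an inverse in $\CMD$ for at least one $\lambda\in\C$.
\end{definition}

\begin{thm}\label{all}
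Let $T\in\tM$, and let $\omega$ be an ultrafilter at infinity.
\begin{itemize}
\item[(i)] If $T$ is regular, then $\mu_T=\lim_{\eps\to0}\mu_{T,\eps}$ exists, and $u_{T,0}=U_{\mu_T}+c$ everywhere in $\C$. Operators in $\CMD$ are regular, and $\mu_T$ is their Brown measure in the sense of {\rm\cite{HS}}. Normal operators are regular, and $\mu_T$ is their spectral distribution.
\item[(ii)] $\mu^\omega_{STS^{-1}}=\mu_T^\omega$ for all $S\in\GL(\CMD)$.
\item[(iii)] $\mu^\omega_{f(T)}=f_*\mu_T^\omega$ for every M\"obius map $f$ whose pole is not an eigenvalue of $T$.
\item[(iv)] $\supp(\mu_T^\omega)\cap\C$ is contained in the spectrum of $T$.
\item[(v)] The measures $\mu^\omega$ satisfy \eqref{add} when $P$ commutes with $T$.
\end{itemize}
\end{thm}

For the proof we truncate the logarithm at both ends. For $s\ge1$ put
\[
\ell_s(x)=\frac12\log\frac{x^2+\e^{-2s}}{1+\e^{-2s}x^2},\qquad L_s(X)=\tau(\ell_s(|X|)),\qquad X\in\tM.
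\]
The function $\ell_s$ increases from $-s$ to $s$. It satisfies $\ell_s(1/x)=-\ell_s(x)$, $x\ell_s'(x)\le1$ and $\ell_s'\le\frac12\e^s$. Thus $L_s$ is continuous in measure, $L_s(X^*)=L_s(X)$, and
\begin{gather}
|L_s(X)-L_s(Y)|\le2s\rk(X-Y),\qquad |L_s(X)-L_s(Y)|\le\tfrac12\e^s\|X-Y\|,\label{Lpert}\\
|L_s(X)-\log\Delta(X)|\le\tfrac12\e^{-s}\qquad\text{if }\|X\|,\|X^{-1}\|\le\e^{s/2}.\label{Ldet}
\end{gather}
We have $L_s(T-\lambda)=u_{T,\e^{-s}}(\lambda)-u_{T,\e^s}(\lambda)+s$, and the middle term is $\frac12\e^{-s}$--Lipschitz. Since $\int|\lambda|\,\d\rho<\infty$, Lemmas~\ref{pot} and~\ref{ueps} show that \eqref{newpot} holds in $L^1(\rho)$, with $c_s=\int L_s(T-\lambda)\,\d\rho(\lambda)$.

For families of functions on $\C$, or on a given open subset, we write $F_s\approx G_s$ if there are constants $c_s$ such that $F_s-G_s-c_s\to0$ in $\rho$--measure as $s\to\omega$. Convergence almost everywhere as $s\to\infty$ is sufficient for this. The measure $\mu_T^\omega$ is then characterized by
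\begin{equation}\label{char}
L_s(T-\lambda)\approx U_{\mu_T^\omega}(\lambda).
\end{equation}

\begin{lemma}\label{key}
If $X\in\GL(\tM)$ and $S\in\GL(\CMD)$, then $L_s(SX)-L_s(X)$ and $L_s(XS)-L_s(X)$ tend to $\log\Delta(S)$ as $s\to\infty$.
\end{lemma}

\begin{proof}
By taking adjoints and polar decompositions, it suffices to treat $SX$ with $S=\e^B$, $B=B^*$, $\tau(|B|)<\infty$. Put
\[
Y_t=\e^{tB}XX^*\e^{tB},\qquad \varphi_s(y)=\frac{y}{y+\e^{-2s}}-\frac{y}{y+\e^{2s}}\in[0,1].
\]
If $B$ and $X$ are bounded, with $X$ not necessarily injective, then $\frac{\d}{\d t}\frac12\tau(\log(Y_t+a))=\tau(BY_t(Y_t+a)^{-1})$ for $a>0$. Therefore
\[
L_s(\e^BX)-L_s(X)=\int_0^1\tau\big(B\varphi_s(Y_t)\big)\,\d t .
\]
This extends to general $B$ and $X$ by spectral truncation. Indeed, the truncations of $B$ converge in $L^1$, and the corresponding contractions $\varphi_s(Y_t)$ converge in measure. Since $Y_t$ is injective, $\varphi_s(Y_t)\to1$ strongly as $s\to\infty$, and the integral tends to $\tau(B)=\log\Delta(S)$.
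\end{proof}

\begin{lemma}\label{quot}
Let $A,B\in\CM$ be injective with $A^*A+B^*B\in\GL(\CM)$. Then $L_s(AB^{-1})-L_s(A)+L_s(B)\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Put $X=AB^{-1}$ and $S=(1+X^*X)^{1/2}B$. Then $S^*S=A^*A+B^*B$, so $S\in\GL(\CM)$. By Lemma~\ref{key} we may replace $A,B$ by $AS^{-1}=X(1+X^*X)^{-1/2}$ and $BS^{-1}=(1+X^*X)^{-1/2}$. The expression becomes
\[
\int_0^\infty\Big[\ell_s(x)-\ell_s\Big(\frac{x}{\sqrt{1+x^2}}\Big)-\ell_s\big(\sqrt{1+x^2}\big)\Big]\d\mu_{|X|}(x).
\]
The integrand tends to $0$ for $x>0$. Its modulus is at most $\log2$, because $y\mapsto\ell_s(\e^y)$ is odd and $1$--Lipschitz, and one of the last two arguments has logarithm of modulus at most $\frac12\log2$.
\end{proof}

Let $f=p/q$ be a rational function of degree $n\ge1$, in lowest terms. For all but at most one $w\in\C$ we can write
\begin{equation}\label{roots}
p(z)-wq(z)=\alpha(w)\prod_{j=1}^n(z-z_j(w)),\qquad\alpha(w)\ne0,
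\end{equation}
with Borel functions $z_j$. Since $f$ maps null sets to null sets, the image of $\rho$ under $z_j$ is absolutely continuous. So the substitution $\lambda=z_j(w)$ preserves convergence in $\rho$--measure.

\begin{lemma}\label{push}
If $T,T'\in\tM$ and $L_s(T'-w)\approx\log|\alpha(w)|+\sum_jL_s(T-z_j(w))$, then $\mu^\omega_{T'}=f_*\mu_T^\omega$.
\end{lemma}

\begin{proof}
By \eqref{roots},
\[
\log\frac{|f(z)-w|}{\sqrt{1+|f(z)|^2}}=\log|\alpha(w)|+\sum_{j=1}^n\log\frac{|z-z_j(w)|}{\sqrt{1+|z|^2}}+\frac12\log\frac{(1+|z|^2)^n}{|p(z)|^2+|q(z)|^2},
\]
and the last term is continuous on $\hC$. Hence $U_{f_*\mu}(w)=\log|\alpha(w)|+\sum_jU_\mu(z_j(w))+c$ for each $\mu\in\Prob(\hC)$. Now apply \eqref{char}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
(i) The difference $u_{T,1}(\lambda)-u_{T,0}(\lambda)$ is finite exactly when $T-\lambda$ has an inverse in $\CMD$. So $T$ is regular if and only if $u_{T,0}\not\equiv-\infty$. In that case $u_{T,0}$, being the decreasing limit of the $u_{T,\eps}$, satisfies the hypotheses of Lemma~\ref{pot}(ii). The convergence then holds in $L^1(\rho)$, and Lemma~\ref{pot}(i) gives the convergence of $\mu_{T,\eps}$.

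For $T\in\CMD$ we have $u_{T,0}(\lambda)=\log\Delta(T-\lambda)-\frac12\log\Delta(1+T^*T)$, and \eqref{HSpot} applies. If $T$ is normal with distribution $\nu$, then $u_{T,\eps}(\lambda)=\frac12\int\log\frac{|z-\lambda|^2+\eps^2}{|z|^2+1}\,\d\nu(z)$ by truncation, so $u_{T,0}=U_\nu$.

(ii) This follows from Lemma~\ref{key} and \eqref{char}.

(iii) Put $B=(1+T^*T)^{-1/2}$ and $A=TB$, so that $A^*A+B^*B=1$. Write $q(z)=q_1z+q_0$. By \eqref{roots},
\[
f(T)-w=\alpha(w)\,(A-z_1(w)B)(q_1A+q_0B)^{-1}.
\]
Since $q(z_1(w))\ne0$, the two brackets are obtained from $(A,B)$ by an invertible scalar matrix. Both are injective for all but countably many $w$. Lemmas~\ref{key} and~\ref{quot} give $L_s(f(T)-w)\approx\log|\alpha(w)|+L_s(A-z_1(w)B)$. For $f(z)=z$ this reads $L_s(T-\lambda)\approx L_s(A-\lambda B)$. Combining the two relations, we may apply Lemma~\ref{push}.

(iv) If $(T-\lambda)^{-1}$ is bounded, then its Brown measure vanishes near $\infty$. By (iii), $\mu_T^\omega$ vanishes near $\lambda$.

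(v) In this case $L_s(T-\lambda)$ is the weighted sum of the corresponding quantities in the two corners.
\end{proof}

\begin{remark}
Covariance forces us to allow mass at infinity. If $Q\in\CM$ is injective with $\mu_Q=\delta_0$, as is the quasinilpotent DT--operator of \cite{DH}, then $\mu_{Q^{-1}}=\delta_\infty$.
\end{remark}

\section{Operators of sublogarithmic growth}

\begin{definition}
An \emph{intermediate algebra} is a subalgebra $\CA$ of $\tM$ containing $\CM$. It is \emph{sublogarithmic} if each of its elements satisfies \eqref{growth}. A (logarithmic) \emph{determinant} on $\CA$ is a map $D:\CA\to G\cup\{-\infty\}$, where $G$ is an abelian group containing $\R$ and $-\infty$ is absorbing, such that
\[
D(XY)=D(X)+D(Y)\quad(X,Y\in\CA),\qquad D(X)=\log\Delta(X)\quad(X\in\GL(\CM)).
\]
\end{definition}

By polar decomposition, an intermediate algebra contains $|X|$ together with $X$. For $r\ge0$ put
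\[
d_X(r)=\mu_{|X|}\big((\e^r,\infty)\big),\qquad d_X^-(r)=\mu_{|X|}\big([0,\e^{-r})\big).
\]
Then $\Psi_X(s)=\int_0^sd_X(r)\,\d r$, and $d_X^-=d_{X^{-1}}$ if $X$ is injective. By \eqref{sv2},
\begin{equation}\label{dsub}
\max\big(d_{X+Y}(r),d_{XY}(r)\big)\le d_X(r/2)+d_Y(r/2),\qquad r\ge2.
\end{equation}
Hence, for every increasing function $\psi\ge1$,
\[
\CM^\psi=\{X\in\tM:\Psi_X=O(\psi)\}
\]
is an intermediate algebra. A single operator $T$ satisfying \eqref{growth} lies in the sublogarithmic algebra $\CM^{1+\Psi_T}$. Another sublogarithmic algebra is $\{X:\Psi_X(s)=o(\log s)\}$, which contains every $X$ with $\log^+\sv_t(X)=o(1/t)$.

Let $G_\omega$ be the group of real functions on $[1,\infty)$ modulo those tending to $0$ along $\omega$. It contains $\R$ as the classes of the constants.

\begin{thm}\label{main}
Let $\CA$ be a sublogarithmic intermediate algebra. There are an intermediate algebra $\CB\supseteq\CA\cup\CMD$ and an ultrafilter $\omega$ at infinity such that the following hold for all $S,T\in\CB$.
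\begin{itemize}
\item[(i)] $T-\lambda\in\GL(\CB)$ for almost every $\lambda\in\C$.
\item[(ii)] Let $D(X)\in G_\omega$ be the class of $s\mapsto L_s(X)$ if $X\in\GL(\CB)$, and let $D(X)=-\infty$ otherwise. Then $D$ is a determinant on $\CB$, equal to $\log\Delta$ on $\GL(\CMD)$.
\item[(iii)] The measures $\mu^\omega$ satisfy \eqref{add} for every projection $P\ne0,1$ in $\CM$ with $PTP=TP$.
\item[(iv)] $\mu^\omega_{ST}=\mu^\omega_{TS}$.
\item[(v)] $\mu^\omega_{f(T)}=f_*\mu_T^\omega$ for every rational function $f$ with no pole at an eigenvalue of $T$.
\end{itemize}
\end{thm}

We need three lemmas. The first measures the failure of additivity of $L_s$ by
\[
\eta_r(X)=r\big(d_X(r)+d_X^-(r)\big).
\]
The condition $\eta_r\to0$ is familiar from the $A$--integral of Kolmogorov and Titchmarsh, and a similar truncation argument appears in \cite[Lemma~2.1]{DSZ2}.

\begin{lemma}\label{mult}
For $X_1,\dots,X_n\in\tM$ and $r=s/(2n)$,
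\[
\Big|L_s(X_1\cdots X_n)-\sum_{j=1}^nL_s(X_j)\Big|\le8n\sum_{j=1}^n\eta_r(X_j)+n\e^{-s}.
\]
\end{lemma}

\begin{proof}
Write $X_j=V_j|X_j|$ with $V_j$ unitary, and put $X_j'=V_j\min(\max(|X_j|,\e^{-r}),\e^r)$. Then $\rk(X_j-X_j')=\eta_r(X_j)/r$, and the rank of the difference of the two products is at most the sum of these numbers. By \eqref{Lpert}, replacing the $X_j$ by the $X_j'$ changes the left--hand side by at most $4s\sum_j\eta_r(X_j)/r$. The estimate \eqref{Ldet} applies to the $X_j'$ and to their product, and $\Delta$ is multiplicative.
\end{proof}

\begin{lemma}\label{res}
For $T\in\tM$ and $s\ge1$ there is a function $v_s\ge0$ with $\int\e^{v_s}\,\d\rho\le2$, such that
\[
\int_0^sd^-_{T-\lambda}(r)\,\d r\le\Psi_T(s)+\log(1+|\lambda|)+v_s(\lambda),\qquad\lambda\in\C.
\]
\end{lemma}

\begin{proof}
Let $T'=T\,1_{[0,\e^s]}(|T|)\in\CM$ and $v_s(\lambda)=\int\log^-|z-\lambda|\,\d\mu_{T'}(z)$. Since $\rk(T-T')=d_T(s)$, the left--hand side is at most $s\,d_T(s)+\tau(\log^-|T'-\lambda|)$. By \eqref{HSpot} and \eqref{sv1},
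\[
\tau(\log^-|T'-\lambda|)\le\tau(\log^+|T'-\lambda|)+v_s(\lambda)\le\tau(\log^+|T'|)+\log(1+|\lambda|)+v_s(\lambda),
\]
and $s\,d_T(s)+\tau(\log^+|T'|)=\Psi_T(s)$. Finally, by Jensen's inequality,
\[
\int\e^{v_s}\,\d\rho\le\sup_z\int\max(1,|z-\lambda|^{-1})\,\d\rho(\lambda)\le1+\frac1\pi\int_{|w|<1}\Big(\frac1{|w|}-1\Big)\d w=2.\qedhere
\]
\end{proof}

Now fix a sublogarithmic algebra $\CA$. Let $\CF$ be the set of decreasing functions $d:[0,\infty)\to[0,\infty)$ such that
\[
\int_0^sd(r)\,\d r\le C\Psi_H(s)+o(\log s)\qquad\text{for some }C>0\text{ and }H\in\CA.
\]
Since $\Psi_{H_1},\Psi_{H_2}\le\Psi_{|H_1|+|H_2|}$, the set $\CF$ is closed under sums. It is also closed under positive multiples and under the dilations $d\mapsto d(\delta\,\cdot)$, $0<\delta\le1$. For any von Neumann algebra $\CN$ with a faithful normal tracial state, put
\[
\CB(\CN)=\{X\in\tilde\CN:d_X\in\CF\}.
\]
By \eqref{dsub} this is an algebra containing $\CN^\Delta$. We take $\CB=\CB(\CM)$, which contains $\CA$. Note that $P\CB P\subseteq\CB(P\CM P)$ and $M_2(\CB)\subseteq\CB(M_2(\CM))$.

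\begin{lemma}\label{ultra}
There is an ultrafilter $\omega$ at infinity such that for every $\CN$ and every $0<\delta\le1$, as $s\to\omega$,
\begin{itemize}
\item[(i)] $\eta_{\delta s}(X)\to0$ for all $X\in\GL(\CB(\CN))$,
\item[(ii)] $\eta_{\delta s}(T-\lambda)\to0$ in $\rho$--measure for all $T\in\CB(\CN)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $d\in\CF$ and $a\ge1$ the set $\{s\ge a:s\,d(s)\le1\}$ is non--empty. Otherwise $\int_0^sd\ge\log(s/a)$ for $s\ge a$, and some $H\in\CA$ would violate \eqref{growth}. As $\CF$ is closed under sums, these sets form a filter base. Let $\omega$ be an ultrafilter containing them. Using multiples and dilations, we get
\begin{equation}\label{small}
\lim_{s\to\omega}s\,d(\delta s)=0,\qquad d\in\CF,\quad 0<\delta\le1 .
\end{equation}
This proves (i). For $T\in\CB(\CN)$, Lemma~\ref{res} shows that $r\mapsto\int d^-_{T-\lambda}(r)\,\d\rho(\lambda)$ belongs to $\CF$. Hence $s\,d^-_{T-\lambda}(\delta s)\to0$ in $L^1(\rho)$. Moreover, $d_{T-\lambda}(\delta s)\le d_T(\delta s/2)$ when $|\lambda|\le\e^{\delta s}-\e^{\delta s/2}$. Together with \eqref{small} this proves (ii).
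\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) In Lemma~\ref{res} we have $\rho(v_{\e^k}>2\log k)\le2/k^2$. So for almost every $\lambda$, $T-\lambda$ is injective and $v_{\e^k}(\lambda)\le2\log k$ for all large integers $k$. For $\e^{k-1}\le s\le\e^k$, concavity gives $\Psi_T(\e^k)\le\e\,\Psi_T(s)$. Therefore
\[
\Psi_{(T-\lambda)^{-1}}(s)\le\e\,\Psi_T(s)+O(\log\log s),
\]
and $(T-\lambda)^{-1}\in\CB$.

(ii) Additivity on $\GL(\CB)$ follows from Lemmas~\ref{mult} and~\ref{ultra}(i). One--sided inverses in $\tM$ are two--sided, so a product in $\CB$ is invertible only if both factors are. The last claim is Lemma~\ref{key} with $X=1$.

(iii) As in the proof of \cite[Proposition~2.24]{HS}, write
\[
T-\lambda=\begin{pmatrix}1&0\\0&T_{22}-\lambda\end{pmatrix}\begin{pmatrix}1&T_{12}\\0&1\end{pmatrix}\begin{pmatrix}T_{11}-\lambda&0\\0&1\end{pmatrix}.
\]
The middle factor lies in $\GL(\CB)$ and does not depend on $\lambda$. Apply Lemma~\ref{ultra}(ii) in the two corners, and then Lemma~\ref{mult}. Since $\ell_s(1)=0$, we obtain
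\[
L_s(T-\lambda)\approx\tau(P)L_s(T_{11}-\lambda)+\tau(P^\perp)L_s(T_{22}-\lambda),
\]
and \eqref{add} follows from \eqref{char}. This argument is valid in every $\CB(\CN)$.

(iv) By the same two lemmas, $\mu^\omega$ is invariant on $\CB(\CN)$ under similarity by $\GL(\CB(\CN))$. In $\CB(M_2(\CM))$ we have
\[
\begin{pmatrix}ST&0\\T&0\end{pmatrix}\begin{pmatrix}1&S\\0&1\end{pmatrix}=\begin{pmatrix}1&S\\0&1\end{pmatrix}\begin{pmatrix}0&0\\T&TS\end{pmatrix}.
\]
By (iii), $\frac12(\mu^\omega_{ST}+\delta_0)=\frac12(\delta_0+\mu^\omega_{TS})$.

(v) Let $f=p/q$ be non--constant. By (i) and \eqref{roots}, $p(T)-w_0q(T)\in\GL(\CB)$ for almost every $w_0$. By Theorem~\ref{all}(iii) we may replace $f$ by $1/(f-w_0)$, and so assume $q(T)\in\GL(\CB)$. Then
\[
f(T)-w=\alpha(w)\,q(T)^{-1}\prod_{j=1}^n(T-z_j(w)).
\]
For each of these $n+2$ factors, $\eta_{\delta s}$ tends to $0$ in $\rho$--measure along $\omega$, as a function of $w$. Lemma~\ref{mult} therefore verifies the hypothesis of Lemma~\ref{push}.
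\end{proof}

\section{Necessity of the growth condition}

In this section $\CM$ is a II$_1$--factor.

\begin{thm}\label{sharp}
For an intermediate algebra $\CA$ the following are equivalent.
\begin{itemize}
\item[(a)] $\CA$ is sublogarithmic.
\item[(b)] There is a determinant $D$ on $\CA$ such that for every $T\in\CA$, $D(T-\lambda)\ne-\infty$ for at least one $\lambda\in\C$.
\item[(c)] There is an ultrafilter $\omega$ at infinity such that the measures $\mu^\omega$ satisfy \eqref{add} for every $T\in\CA$ and every $T$--invariant projection $P\ne0,1$ in $\CM$.
\end{itemize}
\end{thm}

By Theorem~\ref{main}, (a) implies (b) and (c). We now assume that $\CA$ is not sublogarithmic, and disprove (b) and (c) in Propositions~\ref{nodet} and~\ref{noadd}. An operator violating \eqref{growth} may have very irregular singular values. The first step is to distribute them over Jordan blocks, in such a way that the product of the weights in each block is prescribed.

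\begin{lemma}\label{blocks}
There are $k_0\ge5$ and positive integers $n_k$, $k\ge k_0$, such that
\begin{equation}\label{room}
\sum_{k\ge k_0}(2n_k+1)2^{-k}\le\frac1{100},
\end{equation}
and such that $\sum_k\exp(2^k/n_k)\Pi_k\in\CA$ whenever the $\Pi_k\in\CM$ are mutually orthogonal projections with $\tau(\Pi_k)=(2n_k+1)2^{-k}$.
\end{lemma}

\begin{proof}
Take $H\in\CA$ violating \eqref{growth}. We may assume $H\ge1$. With $g(t)=\log\sv_t(H)$ we have $\Psi_H(s)\le1+\int_{1/s}^1g$. Put $g_j=g(2^{-j})$. After replacing $H$ by a power, we may assume that
\[
\sum_{j=1}^J2^{-j}g_j\ge\int_{2^{-J}}^1g(t)\,\d t\ge3J\qquad\text{for large }J.
\]
Let $m_j=\lfloor2^{-j}g_j\rfloor$ and $M_J=m_1+\dots+m_J$, so that $M_J\ge2J$ for large $J$. For $k\ge1$ let $j(k)$ be the index $j$ with $M_{j-1}<k\le M_j$. Then $j(k)\to\infty$, and $k\ge j(k)$ for large $k$. Put $n_k=\lceil2^k/g_{j(k)}\rceil$. For large $j$,
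\[
\sum_{k:\,j(k)=j}(2n_k+1)2^{-k}\le\frac{2m_j}{g_j}+3\sum_{k\ge j}2^{-k}\le16\cdot2^{-j-1}.
\]
Choose $k_0\ge5$ so large that this holds for $j\ge j(k_0)$ and that \eqref{room} holds.

Since $\CM$ is diffuse, there are mutually orthogonal projections $R_j$ commuting with $H$, with $\tau(R_j)=2^{-j-1}$ and $HR_j\ge\e^{g_j}R_j$. The operator $H'=\sum_j\e^{g_j}R_j$ is $H$ times a contraction, so $H'\in\CA$. Split each $\Pi_k$ into $16$ equivalent projections $\Pi_k^i$. For fixed $i$ there is a unitary $V\in\CM$ with $V\Pi_k^iV^*\le R_{j(k)}$ for all $k\ge k_0$. As $2^k/n_k\le g_{j(k)}$, the operator $\sum_k\exp(2^k/n_k)V\Pi_k^iV^*$ is $H'$ times a contraction. Conjugating back and summing over $i$ proves the lemma.
\end{proof}

Fix mutually orthogonal systems of matrix units $(e^k_{ij})_{-n_k\le i,j\le n_k}$, $k\ge k_0$, in $\CM$ with $\tau(e^k_{ii})=2^{-k}$. Given numbers $h_k\in[2^{k-4},2^k]$, put
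\begin{equation}\label{Ndef}
w_k=\exp(h_k/n_k),\qquad N=\sum_{k\ge k_0}w_k\sum_{i=-n_k}^{n_k-1}e^k_{i,i+1}.
\end{equation}
By Lemma~\ref{blocks}, $N\in\CA$. By \eqref{room}, $w_k\ge6$ and $w_k\to\infty$.

The halving argument in the next proof is of the kind used in \cite{DK} and \cite{KLT} to write operators as sums of commutators.

\begin{prop}\label{nodet}
Let $h_k=2^k$. Then $D(N-\lambda)=-\infty$ for every $\lambda\in\C$ and every determinant $D$ on $\CA$.
\end{prop}

\begin{proof}
Choose $k_1\ge k_0$ with $|\lambda|\le w_k^{1/2}$ for $k\ge k_1$. In the $k$th matrix block consider the vector $\xi$ with coordinates $\xi_i=(\lambda/w_k)^{i+n_k}$, which has norm at least $1$. Only the last coordinate of $(N-\lambda)\xi$ can be non--zero, and its modulus is
\[
|\lambda|^{2n_k+1}w_k^{-2n_k}\le w_k^{-n_k/2}=\exp(-2^{k-1}).
\]
Let $Q_k$ be the minimal projection of this block corresponding to $\xi$, so that $\tau(Q_k)=2^{-k}$, and put $F=\sum_{k\ge k_1}2^{k-1}Q_k$. Then $(N-\lambda)\e^F$ is the sum of $(N-\lambda)(1-\sum_kQ_k)$ and a contraction, so it lies in $\CA$. It therefore suffices to show that $D(\e^{-F})=-\infty$.

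Let $F'=\sum_{k\ge k_1}2^{k-1}Q_{k+1}$. By halving each $Q_k$, we write $F$ as a sum of two commuting operators, each unitarily equivalent to $F'$. On the other hand, $F=2^{k_1-1}Q_{k_1}+2F'$. Hence
\[
2D(\e^{-F'})=D(\e^{-F})=-\tfrac12+2D(\e^{-F'}),
\]
which is possible only if $D(\e^{-F})=-\infty$.
\end{proof}

\begin{prop}\label{noadd}
For every ultrafilter $\omega$ at infinity, \eqref{add} fails for $\mu^\omega$ for some operator in $\CA$ and some invariant projection.
\end{prop}

\begin{proof}
There is a residue $r$ modulo $5$ such that the union of the intervals $[2^{m-2},2^{m-1}]$ with $m>k_0$, $m\equiv r$, belongs to $\omega$. Define $N$ by \eqref{Ndef} with $h_k=2^{k'}$, where $k'$ is the largest integer with $k'\le k$ and $k'\equiv r$.

Let $E=\sum_ke^k_{00}$. Embed the hyperfinite factor $L^\infty(\Z_2)\rtimes\Z$ of the dyadic odometer unitally in $E\CM E$. After a unitary conjugation, $e^k_{00}$ is the indicator of the $2$--adic integers of valuation $k-k_0$. Let $W\in E\CM E$ be the Haar unitary implementing $x\mapsto x+1$. With $P_m=\sum_{k<m}e^k_{00}$ we have
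\begin{equation}\label{nilp}
(P_mWP_m)^{2^{m-k_0}}=0 .
\end{equation}

Put $T=N+W\in\CA$. The projections $P_-=\sum_k\sum_{i<0}e^k_{ii}$ and $P_-+E$ are $T$--invariant. Suppose that \eqref{add} holds on $\CA$. By Theorem~\ref{all}(v), deleting the off--diagonal corner at an invariant projection then leaves $\mu^\omega$ unchanged. Doing so at $P_-$ and at $P_-+E$, we reach an operator having $W$ as a direct summand. Thus $\mu_T^\omega(\T)\ge\tau(E)>0$. We shall prove instead that $\mu_T^\omega$ vanishes on the annulus $\Omega=\{\frac12<|\lambda|<2\}$.

Let $R=\sum_ke^k_{-n_k,-n_k}$ and $R'=\sum_k\sum_{i>-n_k}e^k_{ii}$. The operator $T$ lies in the corner of $R'+R$, and the complementary corner contributes a multiple of $\log|\lambda|+o(1)$ to $L_s(T-\lambda)$. In the corner of $R'+R$ consider the unitary
\[
C=\sum_k\Big(e^k_{-n_k,n_k}+\sum_{i<n_k}e^k_{i+1,i}\Big).
\]
Then $K=CN=\sum_kw_k\sum_{i>-n_k}e^k_{ii}\ge6R'$. For $\lambda\in\Omega$, let $(X_{ij})$ be the matrix of $C(W-\lambda)$ with respect to $R'\oplus R$. Its entries have norm at most $3$, so $\|K^{-1}X_{11}\|\le\frac12$, and
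\begin{equation}\label{schur}
C(T-\lambda)=\begin{pmatrix}1&0\\X_{21}(K+X_{11})^{-1}&1\end{pmatrix}\begin{pmatrix}K&0\\0&Z_\lambda\end{pmatrix}\begin{pmatrix}1+K^{-1}X_{11}&K^{-1}X_{12}\\0&1\end{pmatrix},
\end{equation}
where $Z_\lambda=X_{22}-X_{21}(K+X_{11})^{-1}X_{12}$. The outer factors are bounded, boundedly invertible and holomorphic in $\lambda$. Hence $\log\Delta$ of each of them is harmonic in $\Omega$.

To compute $Z_\lambda$, identify the range of each $e^k_{ii}$ with that of $e^k_{00}$. Starting from the coordinates $\xi^k_{-n_k}$, solve the equations $((T-\lambda)\xi)^k_i=0$ for $i<n_k$. They read
\[
w_k\xi^k_{i+1}=\lambda\xi^k_i\quad(i\ne0),\qquad w_k\xi_1^k=\big((\lambda-W)\xi_0\big)^k,
\]
where $\xi_0=(\xi_0^k)_k$. The Schur complement $Z_\lambda$ sends $(\xi^k_{-n_k})_k$ to the remaining coordinates $(-\lambda\xi^k_{n_k})_k$ of $(T-\lambda)\xi$. So, as an element of $E\CM E$,
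\[
Z_\lambda=\Lambda\,\Theta(W-\lambda)\Theta\,\Lambda,\qquad\Lambda=\sum_k\lambda^{n_k}e^k_{00},\quad\Theta=\sum_k\e^{-h_k}e^k_{00}.
\]
This operator is injective. By \eqref{room}, $\Lambda\in\GL((E\CM E)^\Delta)$, and $\log\Delta(\Lambda)$ is a multiple of $\log|\lambda|$. Since $K$ does not depend on $\lambda$, \eqref{schur} and Lemma~\ref{key} give a harmonic function $\phi$ on $\Omega$ such that
\begin{equation}\label{reduce}
L_s(T-\lambda)\approx\tau(E)\,L_s\big(\Theta(W-\lambda)\Theta\big)+\phi(\lambda)\qquad\text{on }\Omega,
\end{equation}
where $L_s$ on the right is computed in $E\CM E$.

Now let $s\in[2^{m-2},2^{m-1}]$ with $m\equiv r$ large. Then $h_k\ge2s$ for $k\ge m$, and $h_k\le s/8$ for $k<m$. The operator $Y_\lambda=\Theta P_m(W-\lambda)P_m\Theta$ is within $6\e^{-2s}$ of $\Theta(W-\lambda)\Theta$ in norm. Since $2^{m-k_0}\le s/8$, \eqref{nilp} shows that in the corner $P_m\CM P_m$,
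\[
\|Y_\lambda\|\le3,\qquad\|Y_\lambda^{-1}\|\le\e^{s/4}\,2^{1+s/8}\le\e^{s/2},\qquad\Delta(Y_\lambda)=|\lambda|\,\Delta(\Theta P_m)^2 .
\]
By \eqref{Lpert} and \eqref{Ldet}, there are constants $c_s$ with
\[
\tau(E)\,L_s\big(\Theta(W-\lambda)\Theta\big)=c_s+\tau(P_m)\log|\lambda|+O(\e^{-s}),\qquad\lambda\in\Omega.
\]
These values of $s$ form a set in $\omega$, and $\tau(P_m)\to\tau(E)$. By \eqref{char} and \eqref{reduce}, $U_{\mu_T^\omega}$ agrees almost everywhere in $\Omega$ with a harmonic function. Thus $\mu_T^\omega(\Omega)=0$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{sharp}. In particular, (b) and (c) fail for any intermediate algebra containing an operator with singular values $\e^{1/t}$.

\section{Dependence on the ultrafilter}

If $\psi$ is bounded, then $\CM^\psi=\CMD$. On this algebra $T\mapsto\mu_T$ is Borel for the measure topology, being a pointwise limit of the continuous maps $T\mapsto\mu_{T,1/n}$. The situation is different for every unbounded $\psi$.

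\begin{thm}\label{borel}
Let $\CM$ be a II$_1$--factor, and let $\psi:[1,\infty)\to[1,\infty)$ be increasing and unbounded. There is no map $T\mapsto\nu_T$ from $\CM^\psi$ to $\Prob(\hC)$ which is Borel for the measure topology and satisfies
\begin{itemize}
\item[(i)] $\nu_{STS^{-1}}=\nu_T$ for $S\in\GL(\CM)$,
\item[(ii)] $\nu_{f(T)}=f_*\nu_T$ for $f(z)=z+1$ and $f(z)=1/z$, whenever $f(T)$ exists in $\CM^\psi$.
\end{itemize}
In particular, for some $T\in\CM^\psi$ the measures $\mu_{T,\eps}$ do not converge as $\eps\to0$.
\end{thm}

We use a generic ergodicity argument, and begin by constructing a suitable Polish space. For $X\in\CM^\psi$ put
\[
\|X\|_\psi=\sup_{s\ge1}\frac{\tau\big(\min(\log(1+|X|),s)\big)}{\psi(s)} .
\]
By \eqref{sv2}, $\|X+Y\|_\psi\le2\|X\|_\psi+2\|Y\|_\psi$. So the balls of $\|\cdot\|_\psi$ define a metrizable group topology on $\CM^\psi$, finer than the measure topology. It is complete, because $\|\cdot\|_\psi$ is lower semicontinuous in measure. Multiplication by a fixed element of $\CM$ is continuous, and $\|X\|_\psi\le\|X\|$. Since $\psi$ is unbounded,
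\begin{equation}\label{negl}
\rk X_k\le1/k\quad\text{and}\quad\|X_k\|\le C^k\qquad\text{imply}\qquad\|X_k\|_\psi\to0 .
\end{equation}
Indeed, in this case $\|X_k\|_\psi\le\sup_s\min(C',s/k)/\psi(s)$ for a constant $C'$.

Let $\CD=\bigcup_nM_{2^n}(\C)$ be a unital tower of matrix algebras in $\CM$, and let $\CX_0$ be the set of elements of $\CD$ with no rational eigenvalue. Let $\Gamma$ be the group of M\"obius maps generated by $z+1$ and $1/z$. Let $\CX$ be the closure of $\{(f(A))_{f\in\Gamma}:A\in\CX_0\}$ in $(\CM^\psi)^\Gamma$. This is a Polish space. For $f(z)=(az+b)/(cz+d)$, the identities
\[
(cA+d)f(A)=aA+b,\qquad(cA+d)(a-cf(A))=ad-bc
\]
pass to limits in measure. Hence each point of $\CX$ has the form $(f(T))_{f\in\Gamma}$, and we identify it with $T$. The group $\Gamma$ acts on $\CX$ by homeomorphisms, and so does $\GL(\CD)$, by conjugation.

\begin{lemma}\label{jordan}
Let $O\subseteq\CX$ be open and non--empty. For all large $n$, $O$ contains a matrix in $M_{2^n}(\C)$ which is similar to a single Jordan block with eigenvalue $\i$.
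\end{lemma}

\begin{proof}
Take $A\in O\cap\CX_0$, say $A\in M_m(\C)$. After a small perturbation, $A$ has distinct eigenvalues. Let $p$ be its characteristic polynomial. Choose a basis $b_1,\dots,b_m$ of the polynomials of degree less than $m$ in which $A$ is multiplication by $z$ modulo $p$. For $\delta>0$, declare the basis $b_j(p/\delta)^l$, $l\ge0$, of $\C[z]$ to be orthonormal. Multiplication by $z$ is then the bounded operator
\[
B=A\otimes1+\delta A'\otimes V,
\]
where $V$ is the unilateral shift and $A'\in M_m(\C)$ does not depend on $\delta$.

Let $k$ be a power of $2$. On the polynomials of degree less than $mk$, let $B_k$ and $T_k$ be multiplication by $z$ modulo $p^k$ and modulo $(z-\i)^{mk}$, respectively. We regard them as elements of $M_{mk}(\C)\subseteq\CD$. The matrix $T_k\in\CX_0$ has the required Jordan form, and $B_k$ is a compression of $B$.

A basic neighbourhood of $A$ involves only finitely many $f\in\Gamma$. For these $f$, the norm $\|f(B_k)-f(A)\|$ is as small as we wish, uniformly in $k$, once $\delta$ is small. Fix such a $\delta$. It remains to show that $\|f(T_k)-f(B_k)\|_\psi\to0$. If $c(g)$ denotes the coefficient of $z^{mk-1}$ in $g$, then
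\[
(T_k-B_k)g=c(g)\big(p(B)^k-(B-\i)^{mk}\big)1 .
\]
So $T_k-B_k$ is a matrix of rank at most one and norm at most $C^k$. For $r\in\Q$, all singular values of $T_k-r$ except the largest are therefore at most $\|B\|+|r|$. As $|\det(T_k-r)|=|\i-r|^{mk}\ge1$, it follows that $\|(T_k-r)^{-1}\|\le C_r^k$. Thus $f(T_k)-f(B_k)$ is a matrix of rank at most one whose norm is at most exponential in $k$, and \eqref{negl} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{borel}]
By Lemma~\ref{jordan}, any two non--empty open subsets of $\CX$ meet a common $\GL(\CD)$--orbit. By the topological zero--one law \cite[Theorem~8.46]{Ke}, every $\GL(\CD)$--invariant Borel subset of $\CX$ is meagre or comeagre. So a Borel map $\nu$ satisfying (i) takes a constant value $\nu_0$ on a comeagre subset of $\CX$. This subset meets its $\Gamma$--translates, and (ii) shows that $\nu_0$ is invariant under $z+1$ and $1/z$. The first invariance forces $\nu_0=\delta_\infty$, which contradicts the second.

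If $\lim_{\eps\to0}\mu_{T,\eps}$ existed for all $T\in\CM^\psi$, it would be such a map, by Lemma~\ref{ueps} and Theorem~\ref{all}.
\end{proof}

\section{The Brown measure of an arbitrary $R$--diagonal operator}

Following \cite[Definition~3.3]{HS}, an operator $Y\in\tM$ is $R$--diagonal if it has the $*$--distribution of $UH$, where $U$ is a Haar unitary $*$--free from $H\ge0$. For $X\in\tM$ and $a>0$ put
\[
\theta_X(a)=a^2\,\tau\big((X^*X+a^2)^{-1}\big).
\]
This is increasing in $a$, tends to $\mu_{|X|}(\{0\})$ as $a\to0$, and is continuous in $X$ for the measure topology. The reduction to a free convolution in the next proof comes from \cite{HL} and \cite{HS}. It is combined with subordination in \cite{BKZ}, where the Brown measure of $X+Y$ is computed for $X,Y\in\CMD$.

\begin{lemma}\label{sub}
Let $X,Y\in\tM$ be $*$--free, with $Y$ $R$--diagonal, and let $T=X+Y$. If $\theta_{X-\lambda}(a)+\theta_Y(a)\le1$, then
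\[
0\le u_{T,\eps}(\lambda)-u_{T,0}(\lambda)\le\eps/a,\qquad\eps>0 .
\]
\end{lemma}

\begin{proof}
Adjoin a Haar unitary $V$ which is $*$--free from $\{X,Y\}$. The pairs $(X,Y)$ and $(X,V^*Y)$ have the same joint $*$--distribution, so $|T-\lambda|$ has the distribution of $|V(X-\lambda)+Y|$. The two summands here are $*$--free and $R$--diagonal \cite[Lemma~3.7]{HS}. By \cite[Proposition~3.11]{HS}, which holds in all of $\tM$, the symmetrized distributions satisfy
\[
\tilde\mu_{|T-\lambda|}=\tilde\mu_{|X-\lambda|}\boxplus\tilde\mu_{|Y|}.
\]
Let $G,G_1,G_2$ be the Cauchy transforms of these three measures. By the subordination theorem \cite[Theorem~4.1]{BB}, there are unique analytic self--maps $\phi_1,\phi_2$ of the upper half--plane with $\phi_j(\i y)/\i y\to1$ as $y\to\infty$, such that
\[
G=G_1\circ\phi_1=G_2\circ\phi_2,\qquad\phi_1(z)+\phi_2(z)=z+1/G(z).
\]
Fix $t>0$. By symmetry and uniqueness, $\phi_j(\i t)=\i a_j$ with $a_j>0$. With $h(t)=\theta_{T-\lambda}(t)/t=\i G(\i t)$, the equations become
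\[
h(t)=\frac{\theta_{X-\lambda}(a_1)}{a_1}=\frac{\theta_Y(a_2)}{a_2},\qquad a_1+a_2=t+\frac1{h(t)} .
\]
Hence $\theta_{X-\lambda}(a_1)+\theta_Y(a_2)=1+th(t)>1$. So one of the $a_j$ exceeds $a$, and $h(t)\le1/a$. Finally, $u_{T,\eps}(\lambda)-u_{T,0}(\lambda)=\int_0^\eps h(t)\,\d t$.
\end{proof}

\begin{thm}\label{sum}
Let $X,Y\in\tM$ be $*$--free, with $Y\ne0$ $R$--diagonal. Then $X+Y$ is regular and $\mu_{X+Y}(\{\infty\})=0$. If $(X_n,Y_n)$ are pairs of the same kind converging to $(X,Y)$ in measure, then $\mu_{X_n+Y_n}\to\mu_{X+Y}$ weakly.
\end{thm}

\begin{proof}
Put $T=X+Y$ and $T_n=X_n+Y_n$. If $\lambda$ is not an eigenvalue of $X$, then $\theta_{X-\lambda}(a)+\theta_Y(a)<1$ for some $a>0$. By Lemma~\ref{sub}, $u_{T,0}(\lambda)>-\infty$, so $T$ is regular. For large $|\lambda|$ we may take $a=1$, since $\theta_Y(1)<1$ and $\theta_{X-\lambda}(1)\to0$. Lemma~\ref{ueps} then gives $u_{T,0}(\lambda)/\log|\lambda|\to1$, and $\mu_T(\C)=1$ by Lemma~\ref{pot}(ii).

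The strict inequality above persists for $(X_n,Y_n)$ when $n$ is large. By Lemmas~\ref{ueps} and~\ref{sub}, $u_{T_n,0}(\lambda)\to u_{T,0}(\lambda)$ for all but countably many $\lambda$. If $\nu\in\Prob(\hC)$ is a limit point of the $\mu_{T_n}$, it follows that $U_\nu-U_{\mu_T}$ is constant almost everywhere. Hence $\nu=\mu_T$.
\end{proof}

\begin{thm}\label{Rdiag}
Let $T\in\tM$ be $R$--diagonal, and suppose that $|T|$ is not a scalar. Then $T$ is regular, and $\mu_T$ is the unique rotation invariant probability measure on $\C$ satisfying \eqref{Rformula}. Its support is
\[
\{\lambda\in\C:\|T^{-1}\|_2^{-1}\le|\lambda|\le\|T\|_2\},
\]
where $\|T^{-1}\|_2=\infty$ if $T$ is not injective.
\end{thm}

\begin{proof}
Put $r_T(a)^2=a^2(1-\theta_T(a))/\theta_T(a)$. By the definition of the $S$--transform, $\CS_{\mu_{|T|^2}}(\theta_T(a)-1)=r_T(a)^{-2}$. So \eqref{Rformula} says that
\begin{equation}\label{param}
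\mu_T\big(B(0,r_T(a))\big)=\theta_T(a),\qquad a>0 .
\end{equation}
The function $\theta_T$ is an increasing bijection of $(0,\infty)$ onto $(\mu_{|T|}(\{0\}),1)$. By \cite[Lemma~4.8]{HS}, which assumes no integrability, $r_T$ is an increasing bijection of $(0,\infty)$ onto $(\|T^{-1}\|_2^{-1},\|T\|_2)$.

We may assume $T=UH$ with $U$ and $H$ as above. Put $T_n=U\min(H,n)$. By Theorem~\ref{sum} with $X=X_n=0$, the operator $T$ is regular, $\mu_T(\C)=1$, and $\mu_{T_n}\to\mu_T$. For large $n$, the measure $\mu_{T_n}$ is rotation invariant and \eqref{param} holds for $T_n$, by \cite[Theorem~4.17]{HS}. Moreover, $\theta_{T_n}\to\theta_T$ and $r_{T_n}\to r_T$ pointwise. For $a'<a<a''$ we have $r_T(a')<r_T(a)<r_T(a'')$, so weak convergence gives
\[
\theta_T(a')\le\mu_T\big(B(0,r_T(a))\big)\le\theta_T(a'').
\]
Letting $a',a''\to a$ proves \eqref{param}. Rotation invariance also passes to the limit. Uniqueness and the description of the support follow from \eqref{param} and the ranges of $\theta_T$ and $r_T$.
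\end{proof}

\begin{remark}
Haagerup and M\"oller \cite{HM} proved a law of large numbers for the free multiplicative convolution, with no moment assumption. For $\mu_{|T|^2}$ their limit law is, by Theorem~\ref{Rdiag}, the image of $\mu_T$ under $z\mapsto|z|^2$. Combined with \cite[Proposition~3.9]{HS}, this shows that the distribution of $|T^n|^{1/n}$ converges to the radial part of $\mu_T$ for every $R$--diagonal $T\in\tM$. For $T\in\CMD$ this consequence is stated in \cite{HM}.
\end{remark}

\end{document}
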